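\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\cO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\title{\bf Torsion Sections and the Vanishing of\\
Tautological Classes on $\M_{g,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ionel's theorem that, for $g\ge 2$, monomials of
degree at least $g$ in the $\psi$ and $\kappa$ classes vanish on $\M_{g,n}$.
The proof is valid in the Chow ring, includes Looijenga's vanishing theorem,
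and involves only smooth curves. It rests on one identity, a consequence of the
seesaw principle, for the Abel--Jacobi pullbacks of a nonzero torsion section
of the Jacobian.
\end{abstract}

\vskip.3in

Let $\M_{g,n}\subset\oM_{g,n}$ be the moduli spaces of smooth and of stable
complex curves of genus $g$ with $n$ distinct marked points. Write $\psi_i$ for
the descendant class at the $i$th point, that is, the first Chern class of the
cotangent line there. Write $\kappa_b$ for the pushforward of
$\psi_{n+1}^{b+1}$ from $\oM_{g,n+1}$ to $\oM_{g,n}$. These classes have
degrees $1$ and $b$ in the Chow ring $A^*$, which we always take with rational
coefficients.

Looijenga \cite{L} showed that on the $N$th fiber power of the universal curve
over $\M_g$ the monomials of degree at least $g+N-1$ in the cotangent classes
are zero. This gives the cases $n\le 1$ of the following theorem. The general
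case was proved in cohomology by Ionel \cite{I}, and in the Chow ring by Graber
and Vakil \cite{GV}.

\begin{theorem}\label{T.main}
Let $g\ge2$. Every monomial in the $\psi$ and $\kappa$ classes of degree at
least $g$, or of degree at least $g-1$ if $n=0$, restricts to zero in
$A^*(\M_{g,n})$, and hence in $H^*(\M_{g,n},\Q)$.
\end{theorem}

The purpose of this paper is to deduce Theorem \ref{T.main} from the seesaw
principle and Jacobi inversion. Over a finite cover of $\M_g$ the Jacobian has
a nowhere zero torsion section $\eta$. For integers $a_1,\dots,a_N$ with sum
zero, the condition $\cO(\sum a_ix_i)\cong\eta$ defines a class $Z_a$ of
codimension $g$ on the space of curves with $N$ points, which are allowed to
coincide. In Section 1 we observe that, over $Z_a$, the class of the divisor
$\sum a_ix_i$ on the universal curve is pulled back from the base
(Lemma \ref{L.seesaw}).

In Section 2 we show that, on the locus where the first $n$ points are
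distinct, $Z_a$ is killed by any product of $N-n$ cotangent classes
(Proposition \ref{P.key}). The proof is an induction. It starts at $N=1$, where
$Z_a$ is empty because $\eta\neq0$, and Lemma \ref{L.seesaw} lets us increase
both $N$ and $n$. By Jacobi inversion, forgetting $g$ points of weight one
sends $Z_a$ to $g!$ times the fundamental class. Theorem \ref{T.main} then
follows by pushing forward.

\medskip

The general plan is due to Looijenga and Ionel. That the cotangent lines at the
zeros and poles of a function are torsion, as long as these points do not
collide, is \cite[(2.2)]{L}. The two steps of our induction play the roles of
Lemma 2.4 and Proposition 2.8 of \cite{I}, which are proved there with
compactified spaces of covers and the degeneration formula for relative
Gromov--Witten invariants. Buryak, Shadrin and Zvonkine \cite[Section 4]{BSZ}
recast Ionel's method in terms of double ramification cycles, in order to study
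degree $g-1$. They use weights with a single negative entry, the pushforward
with the factor $g!$, and counterparts of both formulas of Lemma
\ref{L.seesaw}, which they obtain from spaces of rubber maps following
\cite{BSSZ}. With the zero section in place of $\eta$, the definition of $Z_a$
is Hain's definition of the double ramification cycle \cite{H}. Abel--Jacobi
pullbacks of torsion loci also occur in \cite{L}, in the study of the top
degree.

Several other proofs of Theorem \ref{T.main} are known. Those of Graber and
Vakil \cite{GV} and of Faber and Pandharipande \cite{FP} use virtual
localization on spaces of relative stable maps. Kramer, Labib, Lewa\'nski and
Shadrin \cite{KLLS} start from the $r$-spin relations of \cite{PPZ}, which
depend on Witten's class and the Givental--Teleman classification. The most
elementary earlier proof that we know is that of Clader, Grushevsky, Janda and
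Zakharov \cite{CGJZ}, which also uses Abel--Jacobi maps. Its inputs are the
relation $\Theta^{g+1}=0$ on the universal abelian variety, which comes from
the Fourier transform of \cite{DM}, and the formula for the pullback of
$\Theta$. It continues with an elimination among the coefficients of the
resulting relation on the space of curves with rational tails and $2g+3$ marked
points.

None of these results is used below. The simplification has two sources. First,
the relations we need hold already on fiber powers of the smooth universal
curve, where they follow from the seesaw principle. No space of covers, no
boundary stratum and no formula for $Z_a$ is required. Second, the twist by
$\eta$ removes the locus where all the zeros run into the pole, which in
\cite[(2.4)]{L} calls for a study of degenerating pencils. On the other hand,
our argument says nothing about the boundary terms on $\oM_{g,n}$, for which we
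refer to \cite{I,GV,FP,CGJZ}.

\section{The cycles defined by a torsion section}

Fix $g\ge2$. Let $B$ be the moduli space of smooth genus $g$ curves with a
symplectic basis of the $3$-torsion of the Jacobian. It is a smooth irreducible
quasi-projective variety, it is finite and \'etale over the stack $\M_g$, and
it carries a universal curve $\pi:C\to B$ (see \cite[Chapter XVI]{ACG}). Let
$J\to B$ be the relative Jacobian. The first element of the basis is a section
\[
\eta:B\to J
\]
which has order exactly $3$ in every fiber.

Besides the formal properties of Chow groups \cite{F}, we use two classical
facts.
\begin{itemize}
\item {\em The seesaw principle.} Let $Y\to V$ be a smooth projective family of
connected curves over an integral variety. A line bundle on $Y$ that is trivial
on every fiber is the pullback of a line bundle on $V$
\cite[III, Corollary 12.9 and Exercise 12.4]{Ha}.
\item {\em Jacobi inversion.} Let $E$ be a divisor of degree $-g$ on a smooth
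projective curve $\Sigma$ of genus $g$. The map
$\Sigma^g\to\mathrm{Jac}(\Sigma)$ sending $(y_1,\dots,y_g)$ to
$\cO(E+\sum y_j)$ is surjective and generically finite of degree $g!$
\cite[Chapter 2, \S2]{GH}.
\end{itemize}

Let $C^N$ be the $N$th fiber power of $C$ over $B$. We write its points as
$(x_1,\dots,x_N)$, leaving the curve understood. Let $K_i\in A^1(C^N)$ be the
class of the cotangent line at $x_i$, and let $\Delta_{ij}$ be the divisor
$x_i=x_j$. For $1\le n\le N$ consider the open subset
\[
U_{n,N}=\{\,x_1,\dots,x_n\mbox{ are pairwise distinct}\,\}\subset C^N .
\]
The last $N-n$ points are unconstrained, so the maps that forget some of them
are proper. A class and its restriction to an open subset will be denoted by
the same symbol.

\begin{defn}
A {\em weight vector} of length $N\ge1$ is an element $a\in\Z^N$ with
$a_2,\dots,a_N>0$ and $a_1+\dots+a_N=0$. It determines an Abel--Jacobi map
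\[
u_a:C^N\to J,\qquad (x_1,\dots,x_N)\mapsto\cO(a_1x_1+\dots+a_Nx_N),
\]
and we define two classes on $C^N$ by
\begin{equation}\label{def.Z}
Z_a=u_a^*[\eta(B)],\qquad\qquad
\beta_a=\frac1{2g-2}\sum_{j=1}^N a_jK_j\,Z_a .
\end{equation}
\end{defn}

Since $u_a$ is a morphism of smooth varieties, $Z_a\in A^g(C^N)$ is represented
by a cycle supported on $u_a^{-1}(\eta(B))$, whatever the dimension of that set
may be \cite[\S8.1]{F}.

When $N\ge2$, all entries of a weight vector are nonzero. When $N=1$, the only
weight vector is $(0)$. The image of $u_{(0)}$ is the zero section, which does
not meet $\eta(B)$, so
\begin{equation}\label{Z.zero}
Z_{(0)}=0 .
\end{equation}
For $i<j$ let $\delta_{ij}:C^{N-1}\to C^N$ be the embedding, with image
$\Delta_{ij}$, that inserts a copy of $x_i$ in the $j$th place. Adding $a_j$ to
$a_i$ and deleting the $j$th entry turns $a$ into a weight vector $a'$ of
length $N-1$, and $u_a\circ\delta_{ij}=u_{a'}$. Therefore
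\begin{equation}\label{Z.diag}
\delta_{ij}^*Z_a=Z_{a'} .
\end{equation}

Now let $q:C\times_BC^N\to C^N$ be the universal curve over $C^N$, and call the
additional point $x_0$.

\begin{lemma}\label{L.seesaw}
For every weight vector $a$ of length $N$ we have
\begin{align}
\sum_{j=1}^N a_j\Delta_{0j}\cdot q^*Z_a&=q^*\beta_a
&&\mbox{on }C\times_BC^N,\label{rel.1}\\
\Big(-a_iK_i+\sum_{j\ne i}a_j\Delta_{ij}\Big)Z_a&=\beta_a
&&\mbox{on }C^N,\mbox{ for }i=1,\dots,N.\label{rel.2}
\end{align}
\end{lemma}

\begin{proof}
Put $D=\sum a_j\Delta_{0j}$, and let $V$ be an integral closed subvariety of
$u_a^{-1}(\eta(B))$. Since $3\eta=0$, the line bundle $\cO(3D)$ is trivial on
every fiber of $q$ over $V$. By the seesaw principle its restriction to
$q^{-1}(V)$ is the pullback of a line bundle $L$ on $V$. Hence
\[
3D\cdot q^*[V]=q^*\big(c_1(L)\cap[V]\big).
\]
The class $Z_a$ is a linear combination of such classes $[V]$, so
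$D\cdot q^*Z_a=q^*\beta$ for some $\beta\in A^{g+1}(C^N)$. To find $\beta$,
multiply this equation by $K_0$ and apply $q_*$. Because
$q_*(K_0\Delta_{0j})=K_j$ and $q_*K_0=2g-2$, the result is
$\sum a_jK_jZ_a=(2g-2)\beta$. Thus $\beta=\beta_a$, which proves (\ref{rel.1}).

Equation (\ref{rel.2}) is the pullback of (\ref{rel.1}) by the section
$x_0=x_i$ of $q$. Indeed, $\Delta_{0j}$ pulls back to $\Delta_{ij}$ for
$j\neq i$, and $\Delta_{0i}$ pulls back to the class $-K_i$ of its normal
bundle.
\end{proof}

\section{Monomials in cotangent classes}

In this section we use Lemma \ref{L.seesaw} to trade cotangent classes for
diagonals. Each trade lowers the number of points by one, and by (\ref{Z.zero})
nothing is left when a single point remains. We begin with the smallest case.

\begin{ex}
Let $g=2$. We check that $K_1^2=0$ on $C$. If $a=(-d,d)$, then
$\Delta_{12}Z_a=0$ by (\ref{Z.zero}) and (\ref{Z.diag}), so (\ref{rel.2}) reads
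$dK_1Z_a=-dK_2Z_a=\beta_a$. Substituting into (\ref{def.Z}) gives
$\beta_a=-\beta_a$, and so $K_1Z_a=0$. Next let $a=(-2,1,1)$. By (\ref{Z.diag})
and the previous case, all three diagonals kill $K_1Z_a$, and the same
substitution gives $K_1^2Z_a=0$. Forgetting $x_2$ and $x_3$ sends $Z_a$ to
$2[C]$ by Jacobi inversion. Hence $2K_1^2=0$.
\end{ex}

The general statement is as follows. Its case $n=1$ is Looijenga's vanishing
theorem.

\begin{theorem}\label{T.K}
Let $1\le n\le N$. Every monomial $P$ in $K_1,\dots,K_N$ of degree at least
$g+N-n$ is zero in $A^*(U_{n,N})$.
\end{theorem}

\begin{proof}
Let $a=(1-N-g,1,\dots,1)$, a weight vector of length $N+g$, and let
$p:C^{N+g}\to C^N$ forget the last $g$ points. By Jacobi inversion, applied
over each point of $C^N$, the proper map
\[
\sigma=(p,u_a):C^{N+g}\to C^N\times_BJ
\]
is generically finite of degree $g!$. We have $Z_a=\sigma^*[\Gamma]$, where
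$\Gamma=C^N\times_B\eta(B)$, so the projection formula gives
$\sigma_*Z_a=g!\,[\Gamma]$. As $\Gamma$ projects isomorphically onto $C^N$, we
get $p_*Z_a=g!\,[C^N]$, and therefore
\[
g!\,P=p_*(p^*P\cdot Z_a).
\]
The monomial $p^*P$ has degree at least $(N+g)-n$. By Proposition \ref{P.key}
below, $p^*P\cdot Z_a$ vanishes on $U_{n,N+g}=p^{-1}(U_{n,N})$. Hence $P$
vanishes on $U_{n,N}$.
\end{proof}

\begin{prop}\label{P.key}
Let $1\le n\le N$. For every weight vector $a$ of length $N$ and every monomial
$P$ in $K_1,\dots,K_N$ of degree at least $N-n$, we have $PZ_a=0$ in
$A^*(U_{n,N})$.
\end{prop}

\begin{proof}
Call this statement $S(n,N)$. By (\ref{Z.zero}), $S(1,1)$ is true. Every other
case is reached from it by the following two implications.

\medskip\noindent
(a) {\em If $N>n$, then $S(n,N-1)$ implies $S(n,N)$.}
Write $P=K_lQ$, where $Q$ is a monomial of degree at least $N-1-n$. We claim
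that
\[
\Delta_{ij}\,QZ_a=0\quad\mbox{on }U_{n,N}\qquad\mbox{for all }i<j .
\]
If $j\le n$, then $\Delta_{ij}$ does not meet $U_{n,N}$. If $j>n$, then
$\delta_{ij}^{-1}(U_{n,N})=U_{n,N-1}$, and by (\ref{Z.diag}) the class in
question is $\delta_{ij*}(\delta_{ij}^*Q\cdot Z_{a'})$. It vanishes by
$S(n,N-1)$, because $\delta_{ij}^*Q$ is a monomial in $K_1,\dots,K_{N-1}$ of
the same degree as $Q$. This proves the claim.

Multiplying (\ref{rel.2}) by $Q$, we now find that on $U_{n,N}$
\begin{equation}\label{rel.3}
a_iK_i\,QZ_a=-Q\beta_a\qquad\mbox{for }i=1,\dots,N .
\end{equation}
By (\ref{def.Z}), the sum of these $N$ equations is
$(2g-2)\,Q\beta_a=-N\,Q\beta_a$. Thus $Q\beta_a=0$. Since $N\ge2$ we have
$a_l\ne0$, and (\ref{rel.3}) with $i=l$ gives $PZ_a=0$.

\medskip\noindent
(b) {\em If $n\ge2$, then $S(n-1,n)$ implies $S(n,n)$.}
Let $a$ have length $n$. We must show that $Z_a=0$ on $U_{n,n}$. By $S(n-1,n)$
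each $K_jZ_a$ vanishes on $U_{n-1,n}$, and hence so does $\beta_a$. Restrict
(\ref{rel.1}) to the open set
\[
T=\{\,(x_0,x_1,\dots,x_n)\;:\;x_0,x_1,\dots,x_{n-1}
\mbox{ are pairwise distinct}\,\}\;\subset\;q^{-1}(U_{n-1,n}).
\]
There the right hand side is zero, and so are
$\Delta_{01},\dots,\Delta_{0,n-1}$. Since $a_n\neq0$, we obtain
\[
\Delta_{0n}\cdot q^*Z_a=0\quad\mbox{on }T .
\]
The divisor $\Delta_{0n}\cap T$ is the image of the closed embedding
$s:U_{n,n}\to T$ that sets $x_0=x_n$, and $q\circ s$ is the inclusion of
$U_{n,n}$ in $C^n$. So the last equation says that $s_*Z_a=0$. The map
\[
\rho:T\to U_{n,n},\qquad (x_0,x_1,\dots,x_n)\mapsto(x_1,\dots,x_{n-1},x_0)
\]
is proper, because the forgotten point $x_n$ is unconstrained, and $\rho\circ s$
is the identity. Therefore $Z_a=\rho_*s_*Z_a=0$ on $U_{n,n}$.
\end{proof}

\subsection{Proof of Theorem \ref{T.main}}

Assume first that $n\ge1$. The map
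$f:U_{n,n}=B\times_{\M_g}\M_{g,n}\to\M_{g,n}$ is a finite \'etale cover, so
$f_*f^*$ is multiplication by its degree (see \cite{V} for Chow groups of
stacks). It is therefore enough to prove the vanishing after pulling back to
$U_{n,n}$.

Put $\tilde\kappa_b=\pi_*(K_1^{b+1})\in A^b(B)$. This is the pullback of the
class $\kappa_b$ on $\M_g$. Under the map that forgets the last point,
$\kappa_b$ on $\oM_{g,n}$ pulls back to $\kappa_b-\psi_{n+1}^b$, while $\psi_i$
pulls back to $\psi_i$ minus a boundary divisor \cite[Section 1]{AC}. So on
$U_{n,n}$ we have
\[
f^*\psi_i=K_i,\qquad\qquad f^*\kappa_b=\tilde\kappa_b+K_1^b+\dots+K_n^b .
\]
A monomial of degree $d\ge g$ in the $\psi$ and $\kappa$ classes thus pulls
back to a sum of classes
\begin{equation}\label{mono}
K_1^{m_1}\cdots K_n^{m_n}\,\tilde\kappa_{b_1}\cdots\tilde\kappa_{b_k},
\qquad\quad \sum m_i+\sum b_j=d .
\end{equation}
By flat base change and the projection formula, the class (\ref{mono}) is the
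pushforward of
\[
K_1^{m_1}\cdots K_n^{m_n}\,K_{n+1}^{b_1+1}\cdots K_{n+k}^{b_k+1}
\]
under the proper map $U_{n,n+k}\to U_{n,n}$. This monomial has degree
$d+k\ge g+k$, so it vanishes by Theorem \ref{T.K}.

Finally let $n=0$. As before, we may pull back to $B$. Let $\alpha$ be a
monomial of degree at least $g-1$ in the classes $\tilde\kappa_b$. On
$C=U_{1,1}$ the class $K_1\cdot\pi^*\alpha$ has the form (\ref{mono}) with
$d\ge g$, so it is zero. Hence $(2g-2)\,\alpha=\pi_*(K_1\cdot\pi^*\alpha)=0$.

This proves the theorem in the Chow ring. The cycle class map gives the
statement in cohomology. \qed

\begin{thebibliography}{CGJZ}

\bibitem[AC]{AC} E. Arbarello and M. Cornalba, {\em Combinatorial and
algebro-geometric cohomology classes on the moduli spaces of curves},
J. Algebraic Geom. {\bf 5} (1996), 705--749.

\bibitem[ACG]{ACG} E. Arbarello, M. Cornalba and P. Griffiths, {\em Geometry of
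Algebraic Curves, Volume II}, Springer, 2011.

\bibitem[BSSZ]{BSSZ} A. Buryak, S. Shadrin, L. Spitz and D. Zvonkine,
{\em Integrals of $\psi$-classes over double ramification cycles},
Amer. J. Math. {\bf 137} (2015), 699--737.

\bibitem[BSZ]{BSZ} A. Buryak, S. Shadrin and D. Zvonkine, {\em Top tautological
group of $\M_{g,n}$}, J. Eur. Math. Soc. {\bf 18} (2016), 2925--2951.

\bibitem[CGJZ]{CGJZ} E. Clader, S. Grushevsky, F. Janda and D. Zakharov,
{\em Powers of the theta divisor and relations in the tautological ring},
Int. Math. Res. Not. (2018), no.~24, 7725--7754.

\bibitem[DM]{DM} C. Deninger and J. Murre, {\em Motivic decomposition of
abelian schemes and the Fourier transform}, J. Reine Angew. Math. {\bf 422}
(1991), 201--219.

\bibitem[FP]{FP} C. Faber and R. Pandharipande, {\em Relative maps and
tautological classes}, J. Eur. Math. Soc. {\bf 7} (2005), 13--49.

\bibitem[F]{F} W. Fulton, {\em Intersection Theory}, second edition, Springer,
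1998.

\bibitem[GV]{GV} T. Graber and R. Vakil, {\em Relative virtual localization and
vanishing of tautological classes on moduli spaces of curves}, Duke Math. J.
{\bf 130} (2005), 1--37.

\bibitem[GH]{GH} P. Griffiths and J. Harris, {\em Principles of Algebraic
Geometry}, Wiley, 1978.

\bibitem[H]{H} R. Hain, {\em Normal functions and the geometry of moduli spaces
of curves}, in Handbook of Moduli, Vol.~I, International Press, 2013, 527--578.

\bibitem[Ha]{Ha} R. Hartshorne, {\em Algebraic Geometry}, Springer, 1977.

\bibitem[I]{I} E.-N. Ionel, {\em Topological recursive relations in
$H^{2g}(\M_{g,n})$}, Invent. Math. {\bf 148} (2002), 627--658.

\bibitem[KLLS]{KLLS} R. Kramer, F. Labib, D. Lewa\'nski and S. Shadrin,
{\em The tautological ring of $\M_{g,n}$ via Pandharipande--Pixton--Zvonkine
$r$-spin relations}, Algebr. Geom. {\bf 5} (2018), 703--727.

\bibitem[L]{L} E. Looijenga, {\em On the tautological ring of $\M_g$},
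Invent. Math. {\bf 121} (1995), 411--419.

\bibitem[PPZ]{PPZ} R. Pandharipande, A. Pixton and D. Zvonkine,
{\em Tautological relations via $r$-spin structures}, J. Algebraic Geom.
{\bf 28} (2019), 439--496.

\bibitem[V]{V} A. Vistoli, {\em Intersection theory on algebraic stacks and on
their moduli spaces}, Invent. Math. {\bf 97} (1989), 613--670.

\end{thebibliography}

\end{document}
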